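\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\hF}{\widehat F}
\newcommand{\hT}{\widehat T}
\newcommand{\hS}{\widehat S}
\newcommand{\htau}{\hat\tau}

\title{A permutation approach to the consistency of nonparametric
maximum likelihood change-point estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zou, Yin, Feng and Wang (2014) estimate multiple change-points by
maximizing an integrated binomial likelihood. We give a short
consistency proof for their estimator. Given the unordered values in a
segment, the random weight of the likelihood is fixed, and the
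inequalities of Hoeffding, Jensen and Doob replace the theory of
weighted empirical processes. The localization theorem of that paper is
false as printed. We prove it under two further rate conditions, and
show that both are necessary when there are at least two change-points.
Both hold automatically for segments of comparable length. The
consistency of the Bayesian information criterion follows from the same
argument with no further condition.
\end{abstract}

\section{Introduction}

Change-point analysis divides a data sequence into homogeneous segments.
When little is known about the distributions involved, a natural model
consists of independent observations with
\begin{equation}\label{model}
X_i\sim F_k,\qquad i\in S_k=[\tau_{k-1},\tau_k),\quad k=1,\ldots,K_n+1,
\end{equation}
where $1=\tau_0<\tau_1<\cdots<\tau_{K_n+1}=n+1$. The number $K_n\ge1$ of
change-points, their locations and the distribution functions $F_k$ are
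unknown, and all may depend on $n$.

For changes in the mean or in regression coefficients, the theory of
least-squares segmentation goes back to \citet{Yao88}, \citet{YaoAu89}
and \citet{BP98}. A single nonparametric change was treated by
\citet{Car88} and \citet{Dum91}. For model (\ref{model}),
\citet{ZYFW}, hereafter ZYFW, introduced the nonparametric multiple
change-point detection (NMCD) procedure, whose computation was later
accelerated by \citet{HFE17}. Other estimators have been analyzed by
\citet{GA18}, \citet{MP19} and \citet{AF25}. The particular difficulty
of NMCD is its weight, which depends on the data and has unbounded mass
in the tails. ZYFW approach it through the ratio inequalities of
\citet{Wel78}, a Taylor expansion and a weighted empirical process
inequality of \citet{SW86}. \citet{BLM26} follow a similar scheme for
Markov chains, but use an unweighted quadratic criterion for lack of
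such ratio inequalities. We know of no other consistency proof for NMCD
itself.

Our goal is an elementary proof. Permuting the observations within a
true segment changes neither their joint law nor the weight. The weight
can therefore be treated as a constant, and it suffices to bound the
likelihood at one threshold at a time. One comparison with the true
segmentation then yields the number of change-points and their rough
positions, and moving a single estimated point yields the rate.

Theorem~1 and Corollary~1 of ZYFW cannot be proved as printed, because
they are false. An extreme observation can outweigh a short segment, and
the $O_p(1)$ rate can fail even for fixed distributions and segments of
length at least $\sqrt n$. We add two rate conditions and prove that,
for $K_n\ge2$, they describe exactly the rates at which that theorem is
true. Theorem~2 of ZYFW needs no additional rate condition.

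Section~\ref{sec2} defines the estimator and states the consistency
results, Section~\ref{sec3} gives the converse, and Section~\ref{sec4}
concludes. All proofs are in the Appendix. They use no result of ZYFW.

\section{Consistency of nonparametric change-point detection}\label{sec2}

\subsection{NMCD estimator}

Let $\hF_I$ be the empirical distribution function of $\{X_i:i\in I\}$,
let $\hF_n$ be that of the whole sample, and let
$X_{(1)}<\cdots<X_{(n)}$ be the order statistics. A set
$T'\subset\{2,\ldots,n\}$ of candidate change-points cuts the indices
into intervals, which we call its cells. The NMCD criterion is
\begin{equation}\label{crit}
R_n(T')=\sum_{I\text{ cell of }T'}|I|\int\phi(\hF_I)\,dw,
\qquad \phi(x)=x\log x+(1-x)\log(1-x),
\end{equation}
where $w$ puts mass $n/\{l(n-l)\}=1/l+1/(n-l)$ at $X_{(l)}$ for
$2\le l\le n-1$. Its total mass is at most $3\log n$. As in the proofs
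of ZYFW, no continuity correction is applied.

Write $T=\{\tau_1,\ldots,\tau_{K_n}\}$, and let
$\hT=\{\htau_1<\cdots<\htau_{K_n}\}$ be any maximizer of $R_n$ among
sets of $K_n$ points. If only an upper bound $\overline K_n\ge K_n$ is
known, $K_n$ is estimated by a minimizer $\widehat K_n$ of
\[
\mathrm{BIC}_L=-\max_{|T'|=L}R_n(T')+L\zeta_n,\qquad 1\le L\le\overline K_n .
\]

\subsection{Asymptotic results}

Let $F=n^{-1}\sum_k|S_k|F_k$ be the pooled distribution function, let
$\lambda_n=\min_k|S_k|$, and put
\begin{align*}
H(x,y)&=x\log\frac xy+(1-x)\log\frac{1-x}{1-y},\\
\eta_r&=H\Bigl(F_r,\frac{F_r+F_{r+1}}2\Bigr)
+H\Bigl(F_{r+1},\frac{F_r+F_{r+1}}2\Bigr).
\end{align*}
The assumptions of ZYFW are as follows.
\begin{itemize}
\item[(A1)] Each $F_k$ is continuous, and adjacent ones differ.
\item[(A2)] $\lambda_n\to\infty$.
\item[(A3)] $\sup_u|\hF_n(u)-F(u)|\to0$ almost surely.
\item[(A4)] For some constant $\eta_0>0$ and all large $n$,
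$\min_r\int\eta_r\{F(1-F)\}^{-1}\,dF\ge\eta_0$.
\end{itemize}

\begin{remark}\label{rem}
With this $F$, (A3) is automatic, by (\ref{BJ}) below and the
Borel--Cantelli lemma. One may instead read (A3)--(A4) with a fixed
limit $F_\infty$ in place of $F$. If the $F_k$ come from a fixed finite
family, that reading implies ours. Indeed, $F=E\hF_n\to F_\infty$
uniformly, so the lower limit of our integral is at least
$\int\eta_r\{F_\infty(1-F_\infty)+\epsilon\}^{-1}dF_\infty$ for every
$\epsilon>0$. For unrestricted families, the limit reading allows
undetectable changes. If $F_r=F_\infty=U(0,1)$, moving mass $n^{-2}$ to
$(-1,0)$ already makes the integral infinite.
\end{remark}

Let $E_n(\delta)$ be the event $\max_r|\htau_r-\tau_r|\le\delta$.
Theorem~1 of ZYFW asserts that $\Pr\{E_n(\delta_n)\}\to1$ under
(A1)--(A4), provided that $\delta_n\to\infty$ satisfies
\begin{equation}\label{rate}
K_n^3(\log K_n)^2(\log\delta_n)^2/\delta_n\to0,\qquad \delta_n/\lambda_n\to0 .
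\end{equation}
The two missing conditions are
\begin{itemize}
\item[(A5)] $\lambda_n/(\log n)^2\to\infty$;
\item[(A6)] $\delta_n/\{\log(K_n+1)\log(n/\lambda_n)\}\to\infty$.
\end{itemize}
Both follow from (\ref{rate}) if $n/\lambda_n=O(K_n^a)$ for some fixed
$a$, as happens when the segments have comparable lengths. Both also
follow from (\ref{rate}) if $\delta_n\ge(\log n)^2$.

\begin{theorem}\label{thm1}
Assume \textup{(A1)} and \textup{(A4)--(A6)}. If $K_n=o(\delta_n)$ and
$K_n^3=O(\lambda_n)$, and in particular if \textup{(\ref{rate})} holds,
then
\[
\Pr\Bigl(\max_{1\le r\le K_n}|\htau_r-\tau_r|\le\delta_n\Bigr)\to1 .
\]
\end{theorem}

For fixed $K_n$, we may let $\delta_n/\log(n/\lambda_n)$ diverge
arbitrarily slowly, which gives the following rate.

\begin{corollary}
If $K_n$ is fixed and \textup{(A1)}, \textup{(A4)} and \textup{(A5)}
hold, then $\max_r|\htau_r-\tau_r|=O_p\{\log(n/\lambda_n)\}$. This is
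$O_p(1)$ when $\liminf\lambda_n/n>0$.
\end{corollary}

We turn to the number of change-points.

\begin{theorem}\label{thm2}
Assume \textup{(A1)} and \textup{(A4)}. If
$\zeta_n/\{K_n(\log n)^2\}\to\infty$ and $\lambda_n/\zeta_n\to\infty$,
then $\Pr(\widehat K_n=K_n)\to1$.
\end{theorem}

Theorem~2 of ZYFW takes
$\zeta_n=\overline K_n^3(\log\overline K_n)^2(\log n)^{2+c}$ with $c>0$
and assumes $\lambda_n/(\overline K_n\zeta_n)\to\infty$. Apart from the
trivial case $\overline K_n=1$, it is a special case of
Theorem~\ref{thm2}.

\section{Necessity of the additional conditions}\label{sec3}

The next result is not used in proving Theorems \ref{thm1} and
\ref{thm2}. Its models satisfy (A1)--(A4) under both readings in
Remark~\ref{rem}.

\begin{theorem}\label{thm3}
In \textup{(i)} and \textup{(ii)}, let the sequences $K_n\ge2$,
$\lambda_n$ and $\delta_n\to\infty$ satisfy \textup{(\ref{rate})} and
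$(K_n+1)\lambda_n\le n$.
\begin{itemize}
\item[\textup{(i)}] If $\lambda_n=O\{(\log n)^2\}$, there are models
with $K_n$ change-points and minimal spacing $\lambda_n$, alternating
between two fixed distributions, for which $\Pr\{E_n(\delta_n)\}\to0$.
\item[\textup{(ii)}] If $\delta_n=O\{\log K_n\log(n/\lambda_n)\}$, there
are models with $K_n$ change-points and minimal spacing
$\lambda_n\{1+o(1)\}$ for which
$\limsup\Pr\{E_n(\delta_n)\}\le e^{-1/8}$. The same is true of any other
estimator.
\item[\textup{(iii)}] There are models with $K_n=2$, fixed $F_1,F_2,F_3$
and $\lambda_n=\lceil\sqrt n\,\rceil$ for which $\Pr\{E_n(\delta)\}\to0$
for every fixed $\delta$.
\end{itemize}
\end{theorem}

If (A5) or (A6) fails, then (i) or (ii) applies along a subsequence.
Thus neither condition can be weakened under (\ref{rate}) when
$K_n\ge2$. The distributions in (ii) vary with $n$, but (iii) shows that
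(A6) cannot be dropped for fixed distributions either.

\section{Concluding remarks}\label{sec4}

The gap in the original proof of the localization theorem lies in its
treatment of spurious cuts. Their gain is bounded by a lemma about
windows of length $\delta_n$, although they may fall anywhere in the
sample. Two cuts around the smallest observation already gain about
$(\log n)^2/2$. This accounts for (A5) and for the order of the penalty
in Theorem~\ref{thm2}. For $K_n=1$, Theorem~\ref{thm1} applies, but we
do not claim that its conditions are necessary.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We assume (A1), take $n$ large, and write $K,\lambda,\delta,\zeta,R$
without the subscript $n$. The abbreviation w.h.p.\ means with
probability tending to one. We start from Theorems 1 and 4 of
\citet{Hoe63}.

\begin{lemma}\label{hoef}
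Let $\bar Y$ be the average of $m$ zero--one variables that are
independent, or are drawn without replacement from a finite population,
and let $p=E\bar Y$. Then $e^{-mH(x,p)}$ bounds $\Pr(\bar Y\ge x)$ for
$p\le x\le1$, and bounds $\Pr(\bar Y\le x)$ for $0\le x\le p$.
\end{lemma}

Put $h^2(x,y)=(\sqrt x-\sqrt y)^2+(\sqrt{1-x}-\sqrt{1-y})^2$ and
\[
D(G,G')=\int H(G,G')\,dw,\qquad d^2(G,G')=\int h^2(G,G')\,dw .
\]
Then $d$ obeys the triangle inequality, and $H$ and $h^2$ are convex in
each argument. An index set $I$ appearing in $D$ or $d$ stands for
$\hF_I$. By (\ref{crit}),
\begin{equation}\label{split}
\text{splitting a cell $I$ into intervals $J$ increases $R$ by }
\sum_J|J|\,D(J,I).
\end{equation}

The following comparisons are of a standard kind; see, for example,
\citet{BM98}.

\begin{lemma}\label{elem}
\textup{(i)} $h^2\le H$.
\textup{(ii)} If $y\le4z$ and $1-y\le4(1-z)$, then
$H(x,z)\le2H(x,y)+9h^2(y,z)$.
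\textup{(iii)} If $0\le\alpha\le1/2$, then
$H(x,(1-\alpha)x+\alpha y)\le9\alpha h^2(x,y)$.
\end{lemma}

\begin{proof}
Let $p,q,s$ be the Bernoulli probability vectors with parameters
$x,y,z$. Since $\log t\le t-1$, we have
$-H(x,y)=2\sum p\log\sqrt{q/p}\le-h^2(x,y)$. In (ii) we may assume
$H(x,y)<\infty$, and then
\[
H(x,z)-2H(x,y)=\sum p\log\frac{q^2}{ps}\le\sum\frac{q^2}s-1
=\sum(\sqrt q-\sqrt s)^2\bigl(1+\sqrt{q/s}\bigr)^2\le9h^2(y,z).
\]
For $z=(1-\alpha)x+\alpha y$, part (ii) and convexity give
$H(x,z)\le9h^2(x,z)\le9\alpha h^2(x,y)$.
\end{proof}

The key lemma handles the random weight. The martingale structure of
sampling without replacement was used by \citet{Ser74}, and reverse
submartingales for convex divergences were developed by \citet{MR23}.
\citet{ZF26} use the permutation representation to study the null law
of a related two-sample statistic.

\begin{lemma}\label{key}
Let $C$ be an interval within a true segment, and let
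$J_1\subset\cdots\subset J_{|C|}=C$ be nonrandom sets with $|J_j|=j$.
For $1\le m\le|C|$ and $t,\epsilon>0$,
\begin{align}
\Pr\{mD(J_m,C)>6t\log n\}&\le3e^{-t},\label{key1}\\
\Pr\Bigl\{\max_{j\ge m}D(J_j,C)>2\epsilon\Bigr\}
&\le3\exp\Bigl\{-\frac{\epsilon m}{4+4\log(nm^2/|C|)}\Bigr\}
+\frac{16}{\epsilon m}.\label{key2}
\end{align}
\end{lemma}

\begin{proof}
Condition on the unordered values in $C$ and on all observations outside
$C$. Then $w$ and $\hF_C$ are fixed, and $\hF_{J_j}(u)$ is the average
of $j$ draws without replacement, with mean $\hF_C(u)$. It is a reverse
martingale for the $\sigma$-fields generated by $\{X_i:i\notin J_j\}$.
Let $\nu$ be the restriction of $w$ to a given set of ranks. By
convexity, $Y_j=\int H(\hF_{J_j},\hF_C)\,d\nu$ is a nonnegative reverse
submartingale.

At each $u$, Lemma~\ref{hoef} gives
$\Pr\{mH(\hF_{J_m},\hF_C)>t\}\le2e^{-t}$ for all $t>0$, and hence
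$E\exp\{mH(\hF_{J_m},\hF_C)/2\}\le3$. If $\nu$ has mass at most $V$,
Jensen's inequality gives $E\exp\{mY_m/(2V)\}\le3$. By Doob's maximal
inequality,
\begin{equation}\label{doob}
\Pr\Bigl(\max_{j\ge m}Y_j>\epsilon\Bigr)\le3e^{-\epsilon m/(2V)} .
\end{equation}
Taking $\nu=w$ and $V=3\log n$ proves (\ref{key1}).

For (\ref{key2}), put $a=|C|/m^2$ and $l'=\min(l,n-l)$. The ranks $l$
with $l'>a$ carry mass at most $2+2\log(n/a)$, and we apply (\ref{doob})
to them. Now let $\nu$ carry the other ranks. At $X_{(l)}$ the weight is
at most $2/l'$ and, with $p=\hF_C(X_{(l)})$,
\[
EH(\hF_{J_m},p)=E\phi(\hF_{J_m})-\phi(p)\le-\phi(p)
\le2\sqrt{\min(p,1-p)}\le2\sqrt{l'/|C|}.
\]
Thus $EY_m\le8|C|^{-1/2}\sum_{l\le a}l^{-1/2}\le16/m$, and Doob's
inequality gives the last term of (\ref{key2}).
\end{proof}

Next we show that adjacent segments are separated in the distance $d$.

\begin{lemma}\label{signal}
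Assume \textup{(A4)}, \textup{(A5)} and $K=o(\lambda)$, and let
$\kappa=\eta_0/20$. Then w.h.p.\ $d^2(S_r,S_{r+1})\ge\kappa$ for all $r$.
\end{lemma}

\begin{proof}
For $|I|=m$ and $G=E\hF_I$, we have the familiar bound
\citep[cf.][]{BJ79}
\begin{equation}\label{BJ}
\Pr\Bigl\{\sup_u mH(\hF_I(u),G(u))>t\Bigr\}\le2me^{-t}.
\end{equation}
To see it, choose for $1\le j\le m$ a point $u_j$ with $G(u_j)<j/m$ and
$mH(j/m,G(u_j))=t$. An exceedance with $\hF_I(u)=j/m>G(u)$ forces
$u<u_j$, and so $\hF_I(u_j)\ge j/m$. By Lemma~\ref{hoef}, this has
probability at most $e^{-t}$. Downward deviations are symmetric. Taking
$t=2\log n$ for each $S_k$ and for the whole sample, we obtain w.h.p.
\begin{equation}\label{close}
\max_kd^2(\hF_{S_k},F_k)\le6(\log n)^2/\lambda=o(1),\qquad
\sup_uh^2(\hF_n,F)\le2n^{-1}\log n .
\end{equation}

Let $f_r=h^2(F_r,F_{r+1})/\{F(1-F)\}$ and $Z_r=n^{-1}\sum_if_r(X_i)$.
Since $h^2(x,y)\le2|x-y|$ and
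$|F_r-F_{r+1}|\le(n/\lambda)\min(F,1-F)$, each term $f_r(X_i)/n$ lies in
$[0,4/\lambda]$. Hence $\operatorname{var}Z_r\le4EZ_r/\lambda$. Also
$EZ_r=\int f_r\,dF\ge\eta_0/9$, by (A4) and Lemma~\ref{elem}(iii). By
Chebyshev's inequality, $\min_rZ_r\ge\eta_0/18$ except with probability
$O(K/\lambda)$.

If $\min(l,n-l)>(\log n)^2$, then (\ref{close}) shows that the weight
$1/\{n\hF_n(1-\hF_n)\}$ at $X_{(l)}$ is $\{1+o(1)\}/\{nF(1-F)\}$,
uniformly in $l$. The other ranks contribute
$O\{(\log n)^2/\lambda\}=o(1)$ to $Z_r$. Therefore
$\min_rd^2(F_r,F_{r+1})\ge\eta_0/18-o(1)$. The lemma follows from
(\ref{close}) and the triangle inequality.
\end{proof}

As in \citet{Yao88} and ZYFW, we compare a candidate set $T'$ with $T$
through $T\cup T'$. Put $\rho=\lfloor\lambda/4\rfloor$ and $L=|T'|$. Let
$M$ count the points of $T$ farther than $\rho$ from $T'$, and let $N$
count the points of $T'$ farther than $\rho$ from $T$. The
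$\rho$-neighborhoods of the $\tau_r$ are disjoint, so
\begin{equation}\label{count}
N+K-M\le L .
\end{equation}
Define $\Delta=\sum_{S,I}|S\cap I|\,d^2(S,I)$, where $S$ runs over the
true segments and $I$ over the cells of $T'$. If $\tau_r$ is counted in
$M$, then $[\tau_r-\rho,\tau_r+\rho)$ lies in one cell $I$ and
contributes $\rho\{d^2(S_r,I)+d^2(S_{r+1},I)\}\ge\rho\,d^2(S_r,S_{r+1})/2$
to $\Delta$. Thus, on the event of Lemma~\ref{signal},
\begin{equation}\label{miss}
\Delta\ge\kappa\rho M/2 .
\end{equation}

\begin{proposition}\label{basic}
If $K=o(\lambda)$, then w.h.p.\ every subinterval $J$ of every true
segment $S$ satisfies $|J|D(J,S)\le18(\log n)^2$, and every $T'$
satisfies
\begin{equation}\label{main}
R(T')-R(T)\le48(K+L+1)\log n\log\lambda+72N(\log n)^2-\Delta/2 .
\end{equation}
\end{proposition}

\begin{proof}
There are at most $n^2$ intervals, so (\ref{key1}) with $t=3\log n$
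proves the first claim. Call $J=[a,b)\subset S$ regular if both $a$ and
$b$ are within $\rho$ of an endpoint of $S$. There are at most
$(K+1)(2\rho+2)^2\le\lambda^3$ regular intervals. By (\ref{key1}) with
$t=4\log\lambda$, w.h.p.\ they all satisfy
$|J|D(J,S)\le24\log n\log\lambda$.

Now sum over the cells $J=S\cap I$ of $T\cup T'$. By Lemma~\ref{elem}(i)
and the triangle inequality, $d^2(S,I)\le2D(J,S)+2D(J,I)$. Hence
(\ref{split}) gives
\[
R(T')-R(T)=\sum_J|J|\{D(J,S)-D(J,I)\}\le2\sum_J|J|D(J,S)-\Delta/2 .
\]
There are at most $K+L+1$ cells. Each irregular cell has an endpoint
counted in $N$, so at most $2N$ are irregular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Work on the events of Lemma~\ref{signal} and Proposition~\ref{basic}.
All $o(\cdot)$ bounds below are nonrandom and uniform in $r$.

Take $T'=\hT$, so that $R(T')\ge R(T)$ and $N\le M$. Since
$K\log n\log\lambda=O(\lambda^{5/6}\log\lambda)$, (\ref{miss}),
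(\ref{main}) and (A5) give
\[
\kappa\rho M/2\le\Delta\le(1+M)\,o(\lambda).
\]
Hence $M=0$ and $\Delta=o(\lambda)$. It follows that
$|\htau_r-\tau_r|\le\rho$ for all $r$. The $k$th cell $\hS_k$ of $\hT$
therefore shares at least $\lambda/2$ indices with $S_k$, and
\begin{equation}\label{rough}
\max_kd(S_k,\hS_k)=o(1).
\end{equation}

To obtain the rate we move one estimated point, as in \citet{BP98}. By
time reversal, it suffices to exclude $\htau_r>\tau_r+\delta$ for all
$r$. Let $\epsilon=\kappa/64$, and let $C$ consist of the first
$\lceil|S_{r+1}|/2\rceil$ indices of $S_{r+1}$. Apply (\ref{key2}) to
the initial intervals of $C$ with $m=\lceil\delta\rceil$, if $m\le|C|$.
By (A6) and $K=o(\delta)$, its right-hand side is $o(1/K)$. Thus w.h.p.,
for all $r$,
\begin{equation}\label{init}
D(J,C)\le2\epsilon\quad\text{for every initial interval $J$ of $C$ with }|J|>\delta .
\end{equation}

Suppose that $\htau_r>\tau_r+\delta$, and put
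\[
J=[\tau_r,\htau_r),\qquad A=\hS_r,\qquad B=\hS_{r+1},\qquad I=J\cup B .
\]
Then $J\subset C\subset I$, $|I|\le4|C|$ and $|J|\le|I|/2$. Moving
$\htau_r$ to $\tau_r$ splits $J$ off $A$ and merges it with $B$. This
cannot increase $R$, so by (\ref{split}),
\[
|J|D(J,A)\le|J|D(J,I)+|B|D(B,I).
\]
Apply parts (i), (ii) and (iii) of Lemma~\ref{elem} to these three
terms, with $y=\hF_C$ in (ii) and $\alpha=|J|/|I|$ in (iii). We get
\begin{equation}\label{move}
d^2(J,A)\le2D(J,C)+9d^2(C,I)+9d^2(B,J).
\end{equation}
Proposition~\ref{basic} gives $d(C,S_{r+1})=o(1)$, and so $d(C,B)=o(1)$
by (\ref{rough}). By (\ref{init}), both $d^2(C,I)$ and $d^2(B,J)$ are
then at most $2\epsilon+o(1)$, the first by convexity and the second by
the triangle inequality. Hence (\ref{move}) gives
$d^2(J,A)\le40\epsilon+o(1)$, and
\[
8\sqrt\epsilon=\sqrt\kappa\le d(S_r,A)+d(A,J)+d(J,C)+d(C,S_{r+1})
\le(\sqrt{40}+\sqrt2)\sqrt\epsilon+o(1).
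\]
This is impossible for large $n$, because $\sqrt{40}+\sqrt2<8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The hypotheses imply (A5) and $K=o(\lambda)$, so (\ref{miss}) and
(\ref{main}) hold w.h.p. Suppose that the BIC selects a set $T'$ with
$L\ne K$ points. Then $R(T')-R(T)\ge(L-K)\zeta$. Since $N\le L$ and
$K+L+1\le4K|L-K|$,
\[
(L-K)\zeta+\kappa\rho M/4\le480K|L-K|(\log n)^2=|L-K|\,o(\zeta).
\]
This rules out $L>K$. It also rules out $L<K$, because then $M\ge K-L$
by (\ref{count}), while $\rho/\zeta\to\infty$.
\end{proof}

The consistency proofs are now complete, and only the counterexamples
remain.

\begin{proof}[Proof of Theorem~\ref{thm3}]
(i) Fix $0<\epsilon\le1/6$ such that $10\epsilon\lambda\le(\log n)^2/4$,
and let $Q=[1/2-\epsilon,1/2+\epsilon]$. Take $F_k=U(0,1)$ for odd $k$.
For even $k$, take one fixed continuous distribution function that
differs from $F_1$, but only on $Q$. Give every segment except $S_1$
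length $\lambda$. Then $|S_1|/n\to1$, and (A1)--(A4) hold.

Let $I=S_1\cup S_2\cup S_3$ and $T_0=T\setminus\{\tau_1,\tau_2\}$. For
$m$ i.i.d.\ observations from a continuous law, the supremum in
(\ref{BJ}) is $O_p(\log\log m)$ \citep{BJ79,WK03}. On $Q$ we have
$H(\cdot,F_1)\le\log3$, and $w(Q)\le9\epsilon+o_p(1)$. As
$\sum_{k\le3}|S_k|H(\hF_{S_k},y)$ is smallest at $y=\hF_I$,
\[
R(T)-R(T_0)\le\sum_{k\le3}|S_k|D(\hF_{S_k},F_1)
\le10\epsilon\lambda+O_p(\log n\log\log n).
\]
On $E_n(\delta)$ the set $\hT$ has $N=0$. Since $K=O\{(\log n)^{2/3}\}$,
(\ref{main}) then gives $R(\hT)-R(T_0)\le\{1/4+o_p(1)\}(\log n)^2$.
However, w.h.p.\ the index $i$ of the sample minimum is interior to
$S_1$. In that case $T_1=T_0\cup\{i,i+1\}$ has $K$ points, and
\[
R(T_1)-R(T_0)\ge D(\{i\},I)\ge\sum_{l=2}^{|I|-1}\frac1l\log\frac{|I|}l
\sim\frac12(\log n)^2 .
\]
As $R(\hT)\ge R(T_1)$, we conclude that $\Pr\{E_n(\delta)\}\to0$.

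(ii) We use a product of two-point tests; \citet{VFLR23} give a lower
bound of this type for Gaussian means. The hypotheses imply
$K^3=o\{\log(n/\lambda)\}$. Let $m=\lfloor2\delta\rfloor+1$, and define
$\epsilon>0$ by $(1-4\epsilon^2)^m=1/K$. Then $\epsilon\to0$, and
$\epsilon^2\log(n/\lambda)$ is bounded away from zero. Take $F_1=U(0,1)$
and, for $k\ge2$,
\[
F_k=p_kU(-1,0)+(1-p_k)U(1,2),\qquad p_k=1/2+(-1)^k\epsilon .
\]
Let $\tau_r=n+1-(K+1-r)\lambda+m\theta_r$, with $\theta_1=0$ and
$\theta_2,\ldots,\theta_K\in\{0,1\}$. Assumptions (A1)--(A3) are clear,
as is (A4) for $r=1$. For $r\ge2$, (A4) holds because
$\eta_r\ge4\epsilon^2$ on $(0,1)$ and
\[
\int_{(0,1)}\frac{dF}{F(1-F)}\ge2\log\Bigl(\frac n{K\lambda}-1\Bigr)
\sim2\log(n/\lambda).
\]
Draw $\theta_2,\ldots,\theta_K$ independently and uniformly. Each
affects only its own block of $m$ observations, whose two possible
densities $p,q$ satisfy $(\int\sqrt{pq})^2=1/K$. By Cauchy--Schwarz, its
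Bayes error $\frac12\int\min(p,q)$ is at least $1/(4K)$. An estimate
with error at most $\delta$ determines every $\theta_r$. Its average
probability of success is thus at most $\{1-1/(4K)\}^{K-1}\le e^{-1/8}$,
and so is its probability of success for some $\theta$.

(iii) Take $|S_2|=|S_3|=\lceil\sqrt n\,\rceil$, $F_1=U(0,1)$ and
$F_2=U(-1,1)$. Let $F_3(u)=\min\{F_2(u)+1/\log(1/u),3/4\}$ on $(0,1/2)$
and $F_3=F_2$ elsewhere. Then (A1)--(A4) hold by Remark~\ref{rem}. On
compact subintervals of $(0,1)$, $w$ converges weakly in probability to
$du/\{u(1-u)\}$. Hence $a_n=2\int(F_3-F_2)\,dw\to\infty$ in probability.

The contribution of a cell $I$ to $R$ is $\max_G\sum_{i\in I}\ell(X_i;G)$,
attained at $G=\hF_I$, where
\[
\ell(x;G)=\int_{u\ge x}\log G\,dw+\int_{u<x}\log(1-G)\,dw .
\]
Fix an integer $b>\delta$, and let $|s-\tau_1|\le\delta$ and
$|t-\tau_2|\le b$. The increment $R(\{s,t+1\})-R(\{s,t\})$ lies between
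the two values of $\ell(X_t;\hF_{[s,v)})-\ell(X_t;\hF_{[v,n+1)})$ for
$v=t$ and $v=t+1$. These empirical distribution functions are uniformly
within $O_p(n^{-1/4})$ of $F_2$ and $F_3$. Moreover, $F_2(X_t)$ and
$F_3(X_t)$ are bounded away from $0$ and $1$ in probability. The
increment therefore equals
\[
\ell(X_t;F_2)-\ell(X_t;F_3)+O_p(n^{-1/4}\log n)
=a_n\{\operatorname{sgn}X_t+o_p(1)\}.
\]
For the last step, note that $\log(F_3/F_2)$ and
$\log\{(1-F_2)/(1-F_3)\}$ are both asymptotic to $2(F_3-F_2)$ as
$u\downarrow0$, while each fixed range $u\ge u_0>0$ contributes $O_p(1)$.

The signs of the $X_t$ are independent and fair. Hence
$\limsup\Pr\{E_n(\delta)\}$ is at most the probability that a two-sided
simple random walk on $[-b,b]$ attains its maximum in
$[-\delta,\delta]$. This tends to zero as $b\to\infty$.
\end{proof}

\end{document}
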